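\documentclass{article}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\diag}{diag}
\newcommand{\mS}{{\mathcal S}}
\newcommand{\mC}{{\mathcal C}}
\newcommand{\mX}{{\mathcal X}}
\newcommand{\mD}{{\mathcal D}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\tr}{{\mathsf T}}

\title{A Criterion for the Stability of the MaxWeight Policy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a single class switched network with $n$ queues and arbitrary routing, where service is allocated by maximizing $\sum_j w_jQ_j\sigma_j$ over a set of feasible schedules. Bramson, D'Auria and Walton showed that this MaxWeight policy is transient on a particular subcritical network, and that it is maximally stable for certain special routings and weights. Here, we determine exactly when it is maximally stable for every set of schedules. The routing probabilities, job sizes and weights define an $n\times n$ matrix $M$. If all proper principal submatrices of $M+M^\tr$ are positive semidefinite, then the network is positive recurrent whenever it is subcritical. If not, then $n+1$ maximal schedules suffice to make it both subcritical and transient. For deterministic routing, equal job sizes and equal weights, the stable routing graphs are the unions of Dynkin and extended Dynkin diagrams, together with nine exceptional trees. We also prove that MaxWeight-$\alpha$, for each $\alpha\ne1$, can be made unstable on every network with at least three queues in which one queue feeds another, and we extend the criterion to BackPressure with incorrect routing probabilities.
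\end{abstract}

\section{Introduction.}\label{sec:intro}

In a switched queueing network, constraints limit the service that different queues can receive at the same time. MaxWeight is the most widely studied rule for operating such a network. Suppose that there are $n$ single class queues, with lengths $Q_1,\dots,Q_n$. A \emph{schedule} $\sigma\in\bZ_+^n$ specifies the amount of service offered to each queue in one time step. The set $\mS$ of feasible schedules is finite, and any integer vector lying between $0$ and a feasible schedule is also feasible. Given weights $w_j>0$, the \emph{weighted MaxWeight policy} selects at each step a solution of
\begin{equation}\label{eq:MW}
\text{maximize}\quad\sum_{j=1}^n w_jQ_j\sigma_j\quad\text{over}\quad\sigma\in\mS\,.
\end{equation}
MaxWeight itself is the case $w_j\equiv1$. A network is \emph{subcritical} if its traffic intensity $\rho$ lies in the interior $\mC$ of the convex hull $\langle\mS\rangle$. A policy is \emph{maximally stable} if the queue length process is positive recurrent whenever the network is subcritical.

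For single-hop networks, where jobs leave after one service, maximal stability goes back to Tassiulas and Ephremides \cite{TE}; see McKeown et al.\ \cite{McK} for input-queued switches. It holds for every $\mS$ and all weights. It also holds for the MaxWeight-$\alpha$ policies, in which $Q_j$ is replaced by $Q_j^\alpha$ (see \cite{SW,Wal}).

For multihop networks, the policies known to be maximally stable mostly have a different form. BackPressure \cite{TE} subtracts from each queue length the mean length of the next queue, and so uses the routing probabilities. Leonardi \cite{Leo} gives general sufficient conditions that cover many of its variants. The ProportionalScheduler \cite{Wal,BDW17} replaces $\sigma_j$ by $\log\sigma_j$.

Much less is known about (\ref{eq:MW}) when there is routing. Andrews and Zhang \cite{AZ} found instability in a fluid variant of the policy with state-dependent arrivals. Bramson, D'Auria and Walton \cite{BDW} gave the first proof that MaxWeight can be transient on a subcritical network. Their example, which has 62 queues for the parameters they suggest, is modeled on those of Lu--Kumar \cite{LK} and Rybko--Stolyar \cite{RS}. They also proved maximal stability, for every $\mS$, in three situations: tandem networks with equal mean job sizes, pure branching networks with equal mean job sizes, and general networks with the weights $w_j=1/\rho_j$. These results do not say on which side any other network falls.

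In this paper, we give a necessary and sufficient condition for (\ref{eq:MW}) to be maximally stable for every $\mS$. It applies to all routing matrices, mean job sizes and weights, it does not involve the arrival rates, and it can be checked by computing eigenvalues. It contains the three stability results just mentioned. It also shows that instability occurs with as few as three queues in tandem.

Our instability proof does not follow a trajectory around a cycle, as is done in \cite{BDW,LK,RS}. Instead, we arrange that the network would be overloaded if one particular schedule were removed, and that the policy uses this schedule only in a thin cone of states. When our condition fails, the cone can be made repelling, and so the schedule is never used. Our stability proof starts from the Lyapunov function of \cite{BDW}, whose argument extends directly to the case where $M+M^\tr$ is positive definite. The exact condition is weaker than this, and allows that function to increase. We control it by comparing the schedules used at pairs of different times.

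Both arguments have relatives in game theory. A function of the same type proves convergence of best response dynamics in stable games (Hofbauer and Sandholm \cite{HS}). Games with the opposite definiteness have repelling equilibria \cite{GH,BHH}, and adding a strategy that is a best response only near such an equilibrium is a known source of counterexamples \cite{BHH,Vio}. No results from those papers are used here.

The model is described in Section \ref{sec:model}. Instability is proved in Section \ref{sec:unstable} and stability in Section \ref{sec:stable}, with the passage from the fluid model to the queueing network given in the Appendix. Section \ref{sec:apply} applies the criterion to specific weights and routings, and Section \ref{sec:BP} compares MaxWeight with BackPressure. We now state the results.

\subsection*{A criterion for the stability of MaxWeight.}

Jobs at queue $j$ have geometrically distributed sizes with mean $1/p_j$. After service there, a job moves to queue $k$ with probability $P_{jk}$. We refer to the pair $(P,p)$ as the \emph{network}, and set
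\begin{equation}\label{eq:RM}
R=(I-P^\tr)\diag(p)\,,\qquad M=\diag(w)\,R\,.
\end{equation}
Write $|x|=\sum_j|x_j|$. We will show that one of the following two opposite situations always occurs.
\begin{itemize}
\item A policy is \emph{universally stable} on $(P,p)$ if it is maximally stable for every set of schedules $\mS$ and every rule for breaking ties.
\item A policy is \emph{destabilizable} on $(P,p)$ if the following holds for every vector $a$ of external arrival rates under which all queues receive traffic, and for all large $N$. There is a set $\mS$, with at most $n+1$ maximal schedules, for which the network with independent Poisson arrivals of means $Na$ is subcritical, and yet
\begin{equation}\label{eq:escape}
\bP\Big(\lim_{t\to\infty}|Q(t)|=\infty\Big)=1\qquad\text{and}\qquad \bP\Big(\liminf_{t\to\infty}|Q(t)|/t>0\Big)>0
\end{equation}
for every initial state and every rule for breaking ties.
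\end{itemize}
The factor $N$ is there because schedules are integer valued. A principal submatrix of an $n\times n$ matrix is \emph{proper} if it has fewer than $n$ rows.

\begin{theorem}\label{thm:main}
Consider the weighted MaxWeight policy (\ref{eq:MW}) on an open single class network $(P,p)$. If every proper principal submatrix of $M+M^\tr$ is positive semidefinite, then the policy is universally stable. Otherwise, it is destabilizable.
\end{theorem}

The matrix $M+M^\tr$ itself is allowed to have a negative eigenvalue. Here are some first consequences.

\begin{corollary}\label{cor:weights}
\begin{itemize}
\item[(a)] On every network, the universally stable weights $w$ form a convex cone with nonempty interior. It contains the weights $w_j=1/\tilde\rho_j$ whenever $\tilde\rho$ is a positive traffic intensity computed from some vector of arrival rates, which need not be the true one.
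\item[(b)] The weights $w=p$ are universally stable if all column sums of $P$ are at most $1$.
\item[(c)] With at most two queues, all weights are universally stable. For three queues in tandem, MaxWeight is universally stable if and only if $p_1\le4p_2$ and $p_2\le4p_3$.
\end{itemize}
\end{corollary}

Part (a) contains Theorem 2 of \cite{BDW}, and shows that suitable weights can be chosen with no knowledge of the arrival rates. When the mean job sizes are equal, the weights $w=p$ give MaxWeight itself, so part (b) contains the tandem and branching results, Theorems 3 and 4 of \cite{BDW}. Part (c) shows that the assumption of equal mean job sizes cannot be dropped from those results.

\subsection*{The stable networks with deterministic routing.}

Suppose that all $P_{jk}\in\{0,1\}$. The \emph{routing graph} joins $j$ and $k$ when $P_{jk}=1$. It is a forest, since the network is open and each queue feeds at most one other.

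Let $Y(k,l,m)$ be the tree formed by three paths, with $k$, $l$ and $m$ edges, that share an endpoint. For $m\ge4$, let $\widetilde D_m$ be a path with $m-3$ vertices having two leaves attached at each end; $\widetilde D_4$ is the star with four leaves. The \emph{extended Dynkin trees} are the trees $\widetilde D_m$, $Y(2,2,2)$, $Y(1,3,3)$ and $Y(1,2,5)$. Their proper subtrees are the Dynkin diagrams of types $A$, $D$ and $E$.

\begin{theorem}\label{thm:dynkin}
Suppose that routing is deterministic and $w=p$. The policy (\ref{eq:MW}) is universally stable if each component of the routing graph is a subtree of an extended Dynkin tree. It is also universally stable if the routing graph is one of the following nine trees:
\begin{itemize}
\item the star with five leaves;
\item $\widetilde D_m$ with one new vertex attached to a leaf, for $4\le m\le8$;
\item $Y(2,2,3)$, $Y(1,3,4)$ or $Y(1,2,6)$.
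\end{itemize}
In all other cases, the policy is destabilizable.
\end{theorem}

The nine exceptions are the simply laced trees among the Dynkin diagrams of hyperbolic type \cite{Kac}, the last one being $E_{10}$. Figure \ref{fig:E10} illustrates how sharp the boundary is. As another example, a network of $J$ queues feeding one common queue is universally stable exactly when $J\le5$. The counterexample in \cite{BDW} consists of two such stars, and its routing is universally stable exactly when $J\le4$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[qu/.style={draw,circle,inner sep=2.2pt},>=stealth]
\foreach \i in {1,...,9} {\node[qu] (a\i) at (\i,1.5) {};}
\foreach \i/\j in {1/2,2/3,3/4,4/5,5/6,6/7,7/8,8/9} {\draw[->] (a\i)--(a\j);}
\node[qu] (f) at (7,2.2) {}; \draw[->] (f)--(a7);
\draw[->] (a9)--(9.7,1.5) node[right] {universally stable};
\foreach \i in {0,...,9} {\node[qu] (b\i) at (\i,0) {};}
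\foreach \i/\j in {0/1,1/2,2/3,3/4,4/5,5/6,6/7,7/8,8/9} {\draw[->] (b\i)--(b\j);}
\node[qu] (g) at (7,0.7) {}; \draw[->] (g)--(b7);
\draw[->] (b9)--(9.7,0) node[right] {destabilizable};
\end{tikzpicture}
\caption{MaxWeight with unit job sizes on the routing graphs $Y(1,2,6)$ and $Y(1,2,7)$.}\label{fig:E10}
\end{figure}

\subsection*{Nonlinear weights and BackPressure.}

In the presence of routing, the exponent $\alpha=1$ turns out to be the only one that can work.

\begin{theorem}\label{thm:alpha}
Let $\alpha>0$ with $\alpha\ne1$. Suppose that $n\ge3$ and that $P_{ij}>0$ for some $i\ne j$. Then, for every choice of weights, the policy that maximizes $\sum_k w_kQ_k^\alpha\sigma_k$ over $\mS$ is destabilizable.
\end{theorem}

We obtain Theorem \ref{thm:main} from a result that also covers BackPressure. Call $B$ a \emph{pressure matrix} if it is a nonsingular M-matrix, that is, its off-diagonal entries are nonpositive and its inverse exists and has nonnegative entries. Consider the policy
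\begin{equation}\label{eq:BMW}
\text{maximize}\quad(BQ)\cdot\sigma\quad\text{over}\quad\sigma\in\mS\,.
\end{equation}
The choice $B=\diag(w)$ gives (\ref{eq:MW}). The choice $B=\diag(p)(I-\widetilde P)$ gives BackPressure, run by a controller who believes that the routing matrix is $\widetilde P$. Call a vector $v\in\bR^n$ \emph{mixed} if $\min_jv_j\le0\le\max_jv_j$.

\begin{theorem}\label{thm:general}
Consider the policy (\ref{eq:BMW}) for a pressure matrix $B$, and set $M=BR$.
\begin{itemize}
\item[(a)] If $v\cdot Mv<0$ for some mixed $v$, then the policy is destabilizable.
\item[(b)] If $v\cdot Mv\ge0$ for all mixed $v$, and either $B$ is diagonal or $M+M^\tr$ has rank at least $n-1$, then the policy is universally stable.
\end{itemize}
\end{theorem}

For single-hop switches, Ross and Bambos \cite{RB} showed that (\ref{eq:BMW}) achieves maximal throughput when $B$ is a symmetric pressure matrix.

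\section{Notation and Model Description.}\label{sec:model}

We use the single class model of \cite{BDW}. Vectors are columns. Inequalities, powers, minima and positive parts of vectors are taken coordinatewise; in particular, $x>0$ means that every coordinate is positive. The unit vectors are denoted by $e_j$.

The matrix $P$ is substochastic with $I-P$ invertible, and $p_j\in(0,1]$. Suppose that $Q(t)=x$ and that the policy selects $\sigma\in\mS$. Queue $j$ then receives $\sigma_j\wedge x_j$ units of service, each of which independently completes a job with probability $p_j$. The completed jobs are routed independently according to $P$, and leave the network with the remaining probability. Finally, external arrivals are added. The vectors of external arrivals are i.i.d.\ over time, are independent of everything else, and have finite mean $a$. Ties may be broken by any rule, possibly randomized, that depends on the current state. The process $(Q(t):t\in\bZ_+)$ is then a Markov chain on $\bZ_+^n$. We call it \emph{positive recurrent} if there is a finite set whose mean return time is finite from every initial state. For irreducible chains this is the usual notion.

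The total arrival rates are $\lambda=(I-P^\tr)^{-1}a$ and the traffic intensities are $\rho_j=\lambda_j/p_j$, so that $R\rho=a$. Note that $R^{-1}\ge I$ entrywise. The increment $\Delta=Q(t+1)-Q(t)$ satisfies
\begin{equation}\label{eq:drift}
\bE[\Delta\mid Q(t)=x,\ \sigma]=-R(\sigma\wedge x-\rho)\qquad\text{and}\qquad|\Delta|\le\Gamma\,,
\end{equation}
where $\Gamma$ is the number of external arrivals in that step plus $2\max_{\sigma\in\mS}|\sigma|$.

Setting one coordinate to zero is a linear map that preserves $\mS$, and hence preserves $\langle\mS\rangle$. By convexity,
\begin{equation}\label{eq:down}
\sigma\in\langle\mS\rangle\ \text{ and }\ 0\le\sigma'\le\sigma\qquad\text{imply}\qquad\sigma'\in\langle\mS\rangle\,.
\end{equation}

All of our policies maximize $(BQ^\alpha)\cdot\sigma$ for some pressure matrix $B$ and some $\alpha>0$. For $x\in\bR^n_+$ and $y=Bx^\alpha$, the two defining properties of $B$ give
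\begin{equation}\label{eq:B}
y_j\le B_{jj}x_j^\alpha\qquad\text{and}\qquad x^\alpha\le B^{-1}y^+\,.
\end{equation}
So $y_j\le0$ when queue $j$ is empty, and $y$ has a positive coordinate when $x\ne0$.

Throughout, we write $q(v)=v\cdot Mv$. The next lemma shows that Theorem \ref{thm:main} is a special case of Theorem \ref{thm:general}.

\begin{lemma}\label{lem:equiv}
Let $M=\diag(w)R$. Then $q(v)\ge0$ for all mixed $v$ if and only if every proper principal submatrix of $M+M^\tr$ is positive semidefinite.
\end{lemma}

\begin{proof}
The second condition says that $q(v)\ge0$ whenever $v$ has a zero coordinate. Such vectors are mixed, which gives one implication. Conversely, write a mixed vector as $v=v^+-v^-$. Both $v^+$ and $v^-$ have a zero coordinate, and their supports are disjoint. The off-diagonal entries of $M$ are nonpositive, so
\[
q(v)=q(v^+)+q(v^-)-v^+\cdot(M+M^\tr)v^-\ge0\,.\qedhere
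\]
\end{proof}

\section{Instability Results.}\label{sec:unstable}

In this section, we prove Theorem \ref{thm:general}(a) and Theorem \ref{thm:alpha}.

\subsection{Main Setup.}

Both theorems follow from Proposition \ref{prop:unstable}, which requires a negative direction at only one ray of states. We deduce the theorems first, and prove the proposition in the next two subsections.

\begin{proposition}\label{prop:unstable}
Let $B$ be a pressure matrix and $\alpha>0$. Suppose that there exist $\xi>0$ and $v\in\bR^n$ with
\begin{equation}\label{eq:negdir}
\eta:=B\xi^\alpha>0\,,\qquad\eta\cdot v=0\,,\qquad v\cdot B\diag(\xi^{\alpha-1})Rv<0\,.
\end{equation}
Then the policy that maximizes $(BQ^\alpha)\cdot\sigma$ is destabilizable.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:general}(a).]
Let $v$ be mixed with $q(v)<0$. Since $v\neq0$, a small perturbation gives it both a strictly positive and a strictly negative coordinate, while keeping $q(v)<0$. There is then an $\eta>0$ with $\eta\cdot v=0$. The rows of $B^{-1}$ are nonnegative and nonzero, so $\xi=B^{-1}\eta>0$. Hence (\ref{eq:negdir}) holds with $\alpha=1$.
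\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alpha}.]
Here $B=\diag(w)$, and the quadratic form in (\ref{eq:negdir}) is $\sum_lw_l\xi_l^{\alpha-1}v_l(Rv)_l$. Fix a third queue $k\ne i,j$, and set $\xi_l=1$ for $l\ne j,k$. Since $R_{ji}=-P_{ij}p_i<0$, the vector $\hat v=e_i+se_j$ satisfies $(R\hat v)_j<0$ for small enough $s>0$. The value of the form at $\hat v$ is
\[
w_i(R\hat v)_i+w_j\xi_j^{\alpha-1}s\,(R\hat v)_j\,.
\]
Because $\alpha\ne1$, we can fix $\xi_j$ so that this value is negative.

Now put $v=\hat v+v_ke_k$, where $v_k=-(w_i+sw_j\xi_j^\alpha)/(w_k\xi_k^\alpha)$, so that $\eta\cdot v=0$. As $\xi_k\to\infty$, the term $l=k$ of the form is $O(\xi_k^{-1})$, and the terms $l=i,j$ change by $O(\xi_k^{-\alpha})$. So (\ref{eq:negdir}) holds for large $\xi_k$.
\end{proof}

\subsection{Construction of the Schedules.}

Assume (\ref{eq:negdir}), which forces $n\ge2$. By scaling, we may take $\xi$ in the simplex $\mX=\{x\in\bR_+^n:|x|=1\}$. Set
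\[
F(x)=|x|^{1-\alpha}Bx^\alpha\quad\text{for }x\in\bR^n_+\setminus\{0\}\,,\qquad F(0)=0\,.
\]
The policy maximizes $F(Q)\cdot\sigma$. The map $F$ is continuous and homogeneous of degree one. It is smooth on the open orthant, where its Jacobian $DF$ is homogeneous of degree zero. Since
\[
DF(\xi)h=\alpha B\diag(\xi^{\alpha-1})h+(1-\alpha)\Big(\sum_jh_j\Big)\eta
\]
and $\eta\cdot v=0$, we have $v\cdot DF(\xi)Rv<0$.

Given vectors $u^0,u^1,\dots,u^n$, define
\[
\psi(x)=\max_{1\le k\le n}F(x)^+\cdot(u^k-u^0)\,.
\]
The vector $u^k$ will be the excess of the $k$th schedule over the traffic intensity. In the next lemma, (a) says that only schedule $0$ can keep up with the load, (b) says that this schedule is beaten outside a neighborhood $U$ of $\xi$, and (c) will make the other schedules push the state away from where schedule $0$ is used.

\begin{lemma}\label{lem:schedules}
There is a relatively open set $U\subset\mX$, with $x>0$ and $F(x)>0$ on its closure $\overline U$, that has the following property. For each $\hat\rho>0$ and all large $N$, there exist $\sigma^0,\dots,\sigma^n\in\bZ_+^n$ such that the vectors $u^k=\sigma^k-N\hat\rho$ satisfy
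\begin{itemize}
\item[(a)] $u^0>0$, and $\eta\cdot u^k<0$ for $1\le k\le n$;
\item[(b)] $\psi(x)>0$ for $x\in\mX\setminus U$;
\item[(c)] $(u^k-u^0)\cdot DF(x)Ru^k<0$ for $x\in\overline U$ and $1\le k\le n$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a basis $v^1,\dots,v^{n-1}$ of the hyperplane $\eta^\perp$ consisting of vectors close to $v$. Then $v^n:=-(v^1+\dots+v^{n-1})$ is close to $-(n-1)v$. So we can arrange that $v^k\cdot DF(\xi)Rv^k<0$ for all $1\le k\le n$. Let $U$ be a neighborhood of $\xi$ in $\mX$ so small that $x>0$, $F(x)>0$ and $v^k\cdot DF(x)Rv^k<0$ on $\overline U$, for all $k$.

Suppose that $x\in\mX$ satisfies $F(x)^+\cdot v^k\le0$ for all $k$. The $v^k$ sum to zero, so all of these inner products vanish, and $F(x)^+$ is a multiple of $\eta$. By (\ref{eq:B}), the multiple is positive. Hence $F(x)$ is itself a positive multiple of $\eta$. Since $B$ is invertible, it follows that $x=\xi$.

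Thus (b) and (c) hold for $u^0=0$ and $u^k=v^k$. Both are strict inequalities on compact sets, and so they persist under small changes of the $u^k$. For small $c>0$, the vectors $\hat u^0=c\eta$ and $\hat u^k=v^k-c\eta$ therefore satisfy (a), (b) and (c).

Set $\sigma^k=\lfloor N\hat\rho+\sqrt N\,\hat u^k\rfloor$, which is nonnegative for large $N$. Then $u^k/\sqrt N\to\hat u^k$ as $N\to\infty$. The three conditions are open, and are unchanged when all of the $u^k$ are multiplied by the same positive number. So they hold for large $N$.
\end{proof}

Now fix a vector $a\ge0$ with $\hat\rho=R^{-1}a>0$, and fix $N$ as in the lemma. Let the external arrivals be independent Poisson variables with means $Na$, so that $\rho=N\hat\rho$, and let
\[
\mS=\{\sigma\in\bZ_+^n:\sigma\le\sigma^k\text{ for some }0\le k\le n\}\,.
\]
Since $0<\rho<\sigma^0$, it follows from (\ref{eq:down}) that $\rho\in\mC$. It remains to prove (\ref{eq:escape}).

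\subsection{Proof of Proposition \ref{prop:unstable}.}

Choose $\delta>0$ with $\psi>\delta$ on the compact set $\mX\setminus U$, and define
\[
\Psi(x)=\min\{\psi(x),\delta|x|\}\,,\qquad L(x)=\beta\,\eta\cdot R^{-1}x\,.
\]
Here, $\beta>0$ is small enough that $L(x)\le\delta|x|/4$ on $\bR_+^n$. Since $R^{-1}\ge I$, we also have $L(x)\ge\beta(\min_j\eta_j)|x|$. The function $L$ is a workload, and $\Psi$ measures how far the state is from the cone where $\sigma^0$ may be selected.

The function $\Psi$ is Lipschitz on $\bR_+^n$. Indeed, it equals $\delta|x|$ near each point of $\mX\setminus U$, and $\psi$ is a maximum of finitely many smooth functions near each point of $U$. By homogeneity and compactness, $\Psi$ has a uniform local Lipschitz constant on the convex set $\bR_+^n\setminus\{0\}$, and it is continuous at $0$.

\begin{lemma}\label{lem:drift}
There exist $c>0$ and $r_0$ such that the following hold when the current state $x$ satisfies $\psi(x)>0$.
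\begin{itemize}
\item[(a)] $\bE_x[L(x+\Delta)-L(x)]\ge c$.
\item[(b)] If also $\psi(x)\le\delta|x|/2$ and $|x|\ge r_0$, then $\bE_x[\Psi(x+\Delta)-\Psi(x)]\ge c$.
\end{itemize}
\end{lemma}

\begin{proof}
We condition on the selected schedule $\sigma$. Since $\psi(x)>0$, there is an $l\ge1$ with $F(x)^+\cdot\sigma^l>F(x)^+\cdot\sigma^0$. The left side is the value of a feasible schedule, obtained from $\sigma^l$ by setting to zero the coordinates where $F_j(x)\le0$. The right side bounds the value of every schedule below $\sigma^0$. Hence $\sigma\le\sigma^k$ for some $k\ge1$. By (\ref{eq:drift}), the drift of $L$ is
\[
-\beta\,\eta\cdot(\sigma\wedge x-\rho)\ \ge\ -\beta\,\eta\cdot u^k\,.
\]
Together with Lemma \ref{lem:schedules}(a), this proves (a).

In the setting of (b), we have $x/|x|\in U$, and so $F(x)>0$. The selected schedule must then equal $\sigma^k$ for some $k\ge1$, and
\[
\Psi(x)=\psi(x)=\psi_k(x)\,,\qquad\text{where }\ \psi_k(x):=F(x)\cdot(u^k-u^0)\,.
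\]
Let $\kappa>0$ be the minimum of $-(u^k-u^0)\cdot DF(x)Ru^k$ over $x\in\overline U$ and $1\le k\le n$. It suffices to show that the drift of $\Psi$ has lower limit at least $\kappa$ along any sequence of such states $x_m$ with $|x_m|\to\infty$. Passing to a subsequence, we may assume that $k$ is fixed and that $x_m/|x_m|\to\bar x\in\overline U$.

Since $\bar x>0$, we have $x_m\ge\sigma^k$ for large $m$. The law of $\Delta$ then does not depend on $m$, and its mean is $-Ru^k$. For a fixed value of $\Delta$ and large $m$, we have $F(x_m+\Delta)>0$, and so
\[
\psi(x_m+\Delta)-\Psi(x_m)\ \ge\ \psi_k(x_m+\Delta)-\psi_k(x_m)\ \longrightarrow\ (u^k-u^0)\cdot DF(\bar x)\Delta\,.
\]
Also, $\delta|x_m+\Delta|-\Psi(x_m)\ge\delta|x_m|/2-\delta|\Delta|\to\infty$. The increments of $\Psi$ are bounded by a constant times $|\Delta|$, so Fatou's lemma applies, and gives
\[
\liminf_{m\to\infty}\bE[\Psi(x_m+\Delta)-\Psi(x_m)]\ \ge\ -(u^k-u^0)\cdot DF(\bar x)Ru^k\ \ge\ \kappa\,.\qedhere
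\]
\end{proof}

We next combine the two drifts into one supermartingale.

\begin{lemma}\label{lem:super}
There exist $\theta>0$ and $r>0$ such that $G(x)=e^{-\theta\Psi(x)}+e^{-\theta L(x)}$ satisfies $\bE_x\,G(x+\Delta)\le G(x)$ for all $x$ in
\[
\mD=\{x\in\bZ_+^n:\psi(x)>0,\ |x|\ge r\}\,.
\]
\end{lemma}

\begin{proof}
The increments of $L$ and $\Psi$ are bounded by $C\Gamma$ for some constant $C$, and $\Gamma$ has all exponential moments. If $|X|\le C\Gamma$ and $\bE X\ge c$, then, for $0<\theta\le1$,
\[
\bE e^{-\theta X}\le1-\theta c+\theta^2\,\bE\big[C^2\Gamma^2e^{C\Gamma}\big]\,.
\]
Fix $\theta$ so small that the right side equals $1-\gamma$ for some $\gamma>0$. Take $r\ge r_0$ and $x\in\mD$. By Lemma \ref{lem:drift}(a),
\begin{equation}\label{eq:Lcontract}
\bE_x\,e^{-\theta L(x+\Delta)}\le(1-\gamma)e^{-\theta L(x)}\,.
\end{equation}
If $\psi(x)\le\delta|x|/2$, then the same bound holds for $\Psi$ by Lemma \ref{lem:drift}(b), and we are done. Otherwise, $\Psi(x)\ge\delta|x|/2\ge L(x)+\delta r/4$, and so
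\[
\bE_x\,e^{-\theta\Psi(x+\Delta)}\le\bE\big[e^{C\Gamma}\big]\,e^{-\theta\delta r/4}\,e^{-\theta L(x)}\le\gamma\,e^{-\theta L(x)}\,,
\]
provided that $r$ is large. Adding this to (\ref{eq:Lcontract}) completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unstable}.]
Let $\tau$ be the first time at which $Q(t)\notin\mD$. Outside $\mD$, either $\Psi\le0$ or $L\le\delta r/4$, and so $G\ge e^{-\theta\delta r/4}$ there. By Lemma \ref{lem:super} and optional stopping,
\[
\bP_x(\tau<\infty)\le e^{\theta\delta r/4}\,G(x)\,.
\]
Choose a queue $j$ with $a_j>0$. Since $e_j\notin U$, we have $\Psi(me_j)=\delta m$, and so $G(me_j)\to0$ as $m\to\infty$. Fix $m$ with $\bP_{me_j}(\tau=\infty)>0$.

The martingale part of $L(Q(t))$ has increments with bounded conditional variance, and is therefore $o(t)$ almost surely. By Lemma \ref{lem:drift}(a), $\liminf_tL(Q(t))/t\ge c$ almost surely on $\{\tau=\infty\}$. The state $me_j$ can be reached from $0$ in one step. So $|Q(t)|$ grows linearly with positive probability when $Q(0)=0$. In particular, the state $0$ is transient.

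Finally, we check that $0$ can be reached from every state. If $x\ne0$, then $F(x)$ has a positive coordinate, and every $e_i$ is feasible. So the selected schedule offers service to a queue $i$ with $F_i(x)>0$, and this queue is nonempty by (\ref{eq:B}). With positive probability, there are no external arrivals, at least one job is completed, and each completed job takes one step along a shortest route out of the network. After finitely many such steps, the network is empty. It follows that every state is transient, and both assertions in (\ref{eq:escape}) hold from every initial state.
\end{proof}

\section{Stability Results.}\label{sec:stable}

In this section, we prove Theorem \ref{thm:general}(b), which completes the proof of Theorem \ref{thm:main}. We assume its hypotheses throughout, and fix $\mS$ and $\rho\in\mC$. Constants denoted by $C$ depend only on $B$, $R$, $\mS$ and $\rho$.

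\subsection{Fluid Model.}

Set
\[
K=\langle\mS\rangle-\rho\,,\qquad V(y)=\max_{u\in K}u\cdot y\,.
\]
Since $\rho\in\mC$, there is an $\epsilon>0$ with $[-\epsilon,\epsilon]^n\subset K$. Hence $V$ is Lipschitz and $V(y)\ge\epsilon|y|$. For $B=\diag(1/\rho)$, $V(BQ)$ is the Lyapunov function of \cite{BDW}.

A \emph{fluid model solution} on $[0,T]$ consists of a path $Q(t)\in\bR_+^n$ and a measurable function $u(t)\in K$ such that, with $y(t)=BQ(t)$,
\begin{subequations}\label{eq:fluid}
\begin{align}
Q(t)&=Q(0)-R\int_0^tu(s)\,ds\quad\text{for all }t\,,\label{eq:fluid1}\\
u(t)\cdot y(t)&=V(y(t))\quad\text{for almost all }t\,.\label{eq:fluid2}
\end{align}
\end{subequations}
One interprets $\rho+u(t)$ as the rate of service actually received. For the rest of this section, $Q$ denotes a fluid model solution. We set $z(t)=R^{-1}Q(t)$, so that
\[
z\ge0\,,\qquad z'=-u\,,\qquad y'=-Mu\,.
\]

The following form of the standard fluid criterion \cite{Dai,Br} is proved in the Appendix.

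\begin{proposition}\label{prop:fluid}
Suppose that there is an integer $T\ge1$ such that every fluid model solution on $[0,T]$ with $|Q(0)|\le1$ satisfies $|Q(T)|\le1/2$. Then the queueing network under the policy (\ref{eq:BMW}) is positive recurrent.
\end{proposition}

We will use two properties of fluid model solutions.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(a)] For almost all $t$, $\frac{d}{dt}V(y(t))=-q(u(t))$.
\item[(b)] If (\ref{eq:fluid2}) holds at times $s$ and $t$, and $Q(s)$ and $Q(t)$ are both nonzero, then $u(s)-u(t)$ is mixed. In particular, $q(u(s)-u(t))\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
For almost all $t$, the function $s\mapsto V(y(s))-u(t)\cdot y(s)$ is nonnegative, vanishes at $s=t$, and is differentiable there. Its derivative at $t$ is then zero, which gives (a).

For (b), suppose that $u(s)>u(t)$. By (\ref{eq:B}), $y_j(t)>0$ for some $j$. By (\ref{eq:down}), raising the $j$th coordinate of $u(t)$ to $u_j(s)$ gives another point of $K$. This point has a larger inner product with $y(t)$, contradicting (\ref{eq:fluid2}). The case $u(t)>u(s)$ is symmetric.
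\end{proof}

\subsection{A Uniform Bound on Fluid Model Solutions.}

The vector $u(t)$ need not be mixed, and so $V(y(t))$ can increase. By Lemma \ref{lem:basic}(b), however, $q$ satisfies Jensen's inequality along the values taken by $u$. This is enough to bound the queue lengths.

\begin{lemma}\label{lem:bound}
There is a constant $C_0$ such that every fluid model solution satisfies $|Q(t)|\le C_0|Q(s)|$ for all $s\le t$.
\end{lemma}

\begin{proof}
We may assume that $s<t$ and $Q(t)\ne0$. If $Q$ vanishes somewhere in $[s,t]$, replace $s$ by the last time at which it does so. After a shift of time, it suffices to treat an interval $[0,T]$ with $Q\ne0$ on $(0,T]$.

Let $\bar u=T^{-1}\int_0^Tu(t)\,dt\in K$. By Lemma \ref{lem:basic}(b),
\[
\int_0^Tq(u(t))\,dt-Tq(\bar u)=\frac1{2T}\int_0^T\!\!\int_0^Tq(u(s)-u(t))\,ds\,dt\ \ge\ 0\,.
\]
Using Lemma \ref{lem:basic}(a) and $y(T)-y(0)=-TM\bar u$, we obtain
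\[
V(y(T))-V(y(0))\le-Tq(\bar u)=\bar u\cdot(y(T)-y(0))\,.
\]
Consequently,
\begin{equation}\label{eq:gap}
V(y(T))-\bar u\cdot y(T)\ \le\ V(y(0))-\bar u\cdot y(0)\ \le\ C|Q(0)|\,.
\end{equation}

Suppose first that $T\ge2|z(0)|/\epsilon$. Since $\bar u=(z(0)-z(T))/T$ and $z(T)\ge0$, every coordinate of $\bar u$ is at most $\epsilon/2$. Add $\epsilon/2$ to those coordinates of $\bar u$ for which $y_j(T)>0$. The resulting vector lies between $-\rho$ and $(\epsilon,\dots,\epsilon)$, and so belongs to $K$ by (\ref{eq:down}). The left side of (\ref{eq:gap}) is therefore at least $\epsilon|y(T)^+|/2$. Together with (\ref{eq:B}), this gives $|Q(T)|\le C|Q(0)|$.

If instead $T<2|z(0)|/\epsilon$, then (\ref{eq:fluid1}) gives $|Q(T)|\le|Q(0)|+CT$, which is again at most a constant times $|Q(0)|$.
\end{proof}

\subsection{Draining of the Fluid Model.}

It remains to exclude bounded solutions that never approach zero. Such a solution would have to move along directions on which $q$ vanishes. The next lemma shows that $M$ produces no rotation among these directions.

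\begin{lemma}\label{lem:isotropic}
If $q$ vanishes on a subspace $H\subset\bR^n$, then $v\cdot Mv'=0$ for all $v,v'\in H$.
\end{lemma}

\begin{proof}
This is clear if $\dim H\le1$, so assume that $\dim H\ge2$. Suppose that $q(\phi)<0$ for some $\phi\in\bR^n$. There is a nonzero $h\in H$ with $h\cdot(M+M^\tr)\phi=0$, and then $q(\phi+th)=q(\phi)<0$ for all real $t$. But $\phi+th$ has a zero coordinate for some $t$, and is then mixed. This is a contradiction.

So $M+M^\tr$ is positive semidefinite, and $H$ lies in its kernel. Its rank is thus at most $n-2$. By hypothesis, $B$ is then diagonal, and so the off-diagonal entries of $M$ are nonpositive. Split $M+M^\tr$ into irreducible diagonal blocks. Since $M_{ij}+M_{ji}=0$ forces $M_{ij}=M_{ji}=0$ for $i\ne j$, the matrix $M$ is block diagonal for the same partition.

By the Perron--Frobenius theorem, the smallest eigenvalue of each block of $M+M^\tr$ is simple. The kernel therefore has a basis of vectors supported on different blocks. For two different basis vectors, $v\cdot Mv'=0$ by the block structure. For a single one, $v\cdot Mv=q(v)=0$.
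\end{proof}

\begin{lemma}\label{lem:drain}
For each $\delta>0$, there is an integer $T\ge1$ such that every fluid model solution on $[0,T]$ with $|Q(0)|\le1$ satisfies $|Q(t)|\le\delta$ for some $t\le T$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma \ref{lem:bound}, for each $m$ there is a solution $(Q^m,u^m)$ on $[0,m]$ with $\delta<|Q^m(t)|\le C_0$ for all $t$. The corresponding paths $y^m$ and $z^m$ are uniformly bounded. Let $\mu_m$ be the law of $u^m(t)$ when $t$ is uniform on $[0,m]$. Along a subsequence, $\mu_m$ converges weakly to a probability measure $\mu$ on $K$.

By (\ref{eq:fluid1}) and Lemma \ref{lem:basic}(a),
\[
\int u\,d\mu_m=\frac{z^m(0)-z^m(m)}m\,,\qquad\int q\,d\mu_m=\frac{V(y^m(0))-V(y^m(m))}m\,.
\]
Letting $m\to\infty$ gives
\begin{equation}\label{eq:moments}
\int u\,d\mu=0\,,\qquad\int q\,d\mu=0\,,
\end{equation}
and hence $\iint q(u-u')\,d\mu(u)\,d\mu(u')=0$. By Lemma \ref{lem:basic}(b), the closed set $\{q(u-u')\ge0\}$ has full measure for each $\mu_m\otimes\mu_m$, and so also for $\mu\otimes\mu$. It follows that $q(u-u')=0$ for all $u,u'$ in the support of $\mu$. Integrating over $u'$ and using (\ref{eq:moments}) shows that $q(u)=0$ on the support. Expanding $q(u-u')$ then gives $u\cdot(M+M^\tr)u'=0$ there. Thus $q$ vanishes on the linear span $H$ of the support.

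Let $\Pi$ be the orthogonal projection onto $H$, and set $\tilde u^m=u^m-\Pi u^m$. Weak convergence implies that
\begin{equation}\label{eq:offH}
\frac1m\int_0^m|\tilde u^m(t)|\,dt\longrightarrow0\,.
\end{equation}
By Lemma \ref{lem:isotropic}, $\Pi M\Pi=0$, and so $(\Pi y^m)'=-\Pi M\tilde u^m$. Using (\ref{eq:fluid2}) and $u^m=-(z^m)'$, and integrating by parts, we find that
\begin{align*}
\int_0^mV(y^m)\,dt&=\int_0^mu^m\cdot\Pi y^m\,dt+\int_0^m\tilde u^m\cdot y^m\,dt\\
&=-\Big[z^m\cdot\Pi y^m\Big]_0^m-\int_0^mz^m\cdot\Pi M\tilde u^m\,dt+\int_0^m\tilde u^m\cdot y^m\,dt\,.
\end{align*}
The last line is $o(m)$ by (\ref{eq:offH}). On the other hand, $V(y^m)\ge\epsilon|BQ^m|$ is bounded away from zero, because $|Q^m|>\delta$ and $B$ is invertible. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(b).]
Apply Lemma \ref{lem:drain} with $\delta=1/(2C_0)$. By Lemma \ref{lem:bound}, every fluid model solution on $[0,T]$ with $|Q(0)|\le1$ satisfies $|Q(T)|\le1/2$. Positive recurrence follows from Proposition \ref{prop:fluid}.
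\end{proof}

\section{Applications of the Criterion.}\label{sec:apply}

\subsection{Stable Choices of Weights.}

\begin{proof}[Proof of Corollary \ref{cor:weights}.]
The matrix $M$ is linear in $w$, and so the weights satisfying the criterion form a convex cone. Let $\tilde a\ge0$, let $\tilde\lambda=(I-P^\tr)^{-1}\tilde a$ be positive, and let $w_j=1/\tilde\rho_j=p_j/\tilde\lambda_j$. Writing $v_j=\tilde\rho_jx_j$, we have
\[
q(v)=\sum_j\tilde\lambda_jx_j^2-\sum_{i,j}\tilde\lambda_iP_{ij}x_ix_j\ \ge\ \frac12\sum_j\tilde a_jx_j^2\,.
\]
The inequality uses $2x_ix_j\le x_i^2+x_j^2$, together with $\sum_jP_{ij}\le1$ and $\sum_i\tilde\lambda_iP_{ij}=\tilde\lambda_j-\tilde a_j$. So $M+M^\tr$ is positive semidefinite. When $\tilde a>0$, it is positive definite, and remains so for nearby weights. This proves (a).

Part (b) is the case $\tilde\lambda=(1,\dots,1)$, for which $\tilde a_j=1-\sum_iP_{ij}\ge0$.

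For (c), note that the diagonal entries of $M$ are positive, so the criterion always holds when $n\le2$. For three queues in tandem with $w_j\equiv1$, the only nontrivial conditions are that $\left(\begin{smallmatrix}2p_j&-p_j\\-p_j&2p_{j+1}\end{smallmatrix}\right)$ be positive semidefinite for $j=1,2$. These read $p_j\le4p_{j+1}$.
\end{proof}

\subsection{Networks with Deterministic Routing.}

The \emph{index} of a graph is the largest eigenvalue of its adjacency matrix. We use the following theorem of Smith \cite{Smith}; see also \cite[Section 3.1]{BH}. \emph{A tree has index at most $2$ if and only if it is a subtree of an extended Dynkin tree.} In particular, a tree that strictly contains an extended Dynkin tree has index greater than $2$. The minimal graphs with index greater than $2$ are also known \cite{CDG}; we include the short argument for trees.

\begin{proof}[Proof of Theorem \ref{thm:dynkin}.]
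When $w=p$,
\begin{equation}\label{eq:cartan}
M+M^\tr=\diag(p)\,(2I-P-P^\tr)\diag(p)\,,
\end{equation}
and $P+P^\tr$ is the adjacency matrix of the routing graph. The criterion of Theorem \ref{thm:main} therefore says that each proper induced subgraph has index at most $2$. This holds if each component has index at most $2$, which is the first case of the theorem. Otherwise, it holds exactly when the graph is a single tree $\mathcal T$ of index greater than $2$, such that deleting any leaf brings the index down to at most $2$. We now list these trees.

Suppose that $\mathcal T$ has a vertex of degree at least $4$, or two vertices of degree at least $3$. Then it contains some $\widetilde D_m$. By minimality, any such subtree omits exactly one vertex $x$ of $\mathcal T$. There are two possibilities.
\begin{itemize}
\item The vertex $x$ is attached to the central path. For $m=4$, this gives the star with five leaves, which is minimal. For $m\ge5$, $\mathcal T$ contains some $\widetilde D_{m'}$ with $m'<m$. This omits at least two vertices, which is impossible.
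\item The vertex $x$ is attached to a leaf. Deleting a leaf of $\mathcal T$ then produces $\widetilde D_m$, $Y(1,1,m-2)$ or $Y(1,2,m-3)$, and each of these occurs. All three have index at most $2$ exactly when $m\le8$.
\end{itemize}

In the remaining case, $\mathcal T=Y(k,l,m)$ with $1\le k\le l\le m$, since paths have index less than $2$. Such a tree has index at most $2$ exactly when $k=l=1$ or $(k,l,m)$ is dominated by one of $(2,2,2)$, $(1,3,3)$ and $(1,2,5)$. The minimal triples without this property are $(2,2,3)$, $(1,3,4)$ and $(1,2,6)$.
\end{proof}

Theorem \ref{thm:dynkin} also applies to random routing on a directed acyclic graph. Every routing matrix supported on such a graph is a convex combination of deterministic ones, and (\ref{eq:cartan}) is affine in $P$. So the weights $w=p$ are universally stable for all routing probabilities on the graph if and only if this is true for each deterministic routing on it.

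\section{Comparison of MaxWeight with the BackPressure Policy.}\label{sec:BP}

BackPressure with the correct routing probabilities has $B=R^\tr$. Then $M=R^\tr R$ is positive definite on every network, and Theorem \ref{thm:general} recovers the maximal stability proved in \cite{TE}. In applications such as traffic signal control \cite{Var}, the routing probabilities have to be estimated, and the effect of not knowing them has been studied in \cite{Gre,NC}. Theorem \ref{thm:general} determines how large an error can be tolerated.

As an example, let queues $1,\dots,J$, with $J\ge2$, feed a common queue $0$ from which jobs leave, and let all jobs have unit size. Suppose that the controller uses $\widetilde P=\vartheta P$, with $\vartheta\in[0,1]$. This gives MaxWeight when $\vartheta=0$ and BackPressure when $\vartheta=1$. We claim that the policy is universally stable if
\begin{equation}\label{eq:star}
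(1-\vartheta)^2(J-1)\le4\,,
\end{equation}
and is destabilizable otherwise.

To see this, write $s=v_1+\dots+v_J$, so that
\[
q(v)=\sum_{j=1}^Jv_j^2+(v_0-s)(v_0-\vartheta s)\,.
\]
This form is positive definite on the hyperplane $\{s=0\}$, so the rank condition in Theorem \ref{thm:general}(b) holds. If (\ref{eq:star}) fails, then $q(v)<0$ for the mixed vector with $v_1=0$, $v_2=\dots=v_J=1$ and $v_0=(1+\vartheta)s/2$. Conversely, let $v$ be mixed with $q(v)<0$. Then $s\ne0$, and after changing sign we may assume that $s>0$. This forces $v_0>\vartheta s\ge0$, and so $v_j\le0$ for some $j\ge1$. By the Cauchy--Schwarz inequality,
\[
q(v)\ge s^2\Big(\frac1{J-1}-\frac{(1-\vartheta)^2}4\Big)\,,
\]
and so (\ref{eq:star}) fails. The largest tolerable underestimate of the routing probabilities thus decreases like $2/\sqrt J$ as more streams merge.

We close by noting three limits of these results. When the criterion fails, it does not decide stability for a particular given $\mS$. Theorem \ref{thm:general} leaves open the degenerate case where $B$ is not diagonal and $M+M^\tr$ is positive semidefinite with rank at most $n-2$. Finally, we have not treated multiclass FIFO queues, for which \cite{BDW} reports simulations indicating instability.

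\appendix

\section{From the Fluid Model to Positive Recurrence.}

The argument is the usual one \cite{Dai,Br}. We give it in full because the weights $BQ$ may be negative, which is not the case in \cite{BDW}. In this appendix, $Q$ again denotes the Markov chain.

\begin{proof}[Proof of Proposition \ref{prop:fluid}.]
Let $\sigma(t)$ be the schedule selected at time $t$, and set $u(t)=\sigma(t)\wedge Q(t)-\rho\in K$. The vectors $\sigma(t)$ and $\sigma(t)\wedge Q(t)$ differ only at queues with $Q_j(t)<\sigma_j(t)$. At these queues, $(BQ(t))_j$ is bounded above by a constant, by (\ref{eq:B}). Hence
\begin{equation}\label{eq:almostopt}
u(t)\cdot BQ(t)\ge V(BQ(t))-C\,.
\end{equation}
By (\ref{eq:drift}),
\begin{equation}\label{eq:decomp}
Q(t)=Q(0)-R\sum_{s<t}u(s)+Z(t)\,,
\end{equation}
where $Z$ is the sum of a martingale with bounded increments and the centered cumulative external arrivals. Put $Z^*_m=\max_{t\le Tm}|Z(t)|$. If the arrivals are truncated at a level $b$, then Doob's inequality bounds the contribution of the bounded parts to $\bE Z_m^*$ by $O(\sqrt m)$. The remainder contributes at most $m$ times a quantity that tends to $0$ as $b\to\infty$. So $\bE Z_m^*=o(m)$, uniformly in the initial state.

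We claim that there is a $\gamma>0$ such that, for large $m$, every path with $|Q(0)|=m$ and $Z_m^*\le\gamma m$ satisfies $|Q(Tm)|\le2m/3$. If not, there is a sequence of paths, with $m\to\infty$ and $Z_m^*/m\to0$, for which this bound fails. For $t\in[0,T]$, set
\[
Q^m(t)=Q(\lfloor mt\rfloor)/m\,,\qquad u^m(t)=u(\lfloor mt\rfloor)\,.
\]
Along a subsequence, $Q^m(0)$ converges, and $u^m$ converges weakly in $L^2[0,T]$ to a function $u^\infty$. Since $K$ is closed and convex, $u^\infty$ takes values in $K$. By (\ref{eq:decomp}), $Q^m$ converges uniformly to a nonnegative path $Q^\infty$, and the pair $(Q^\infty,u^\infty)$ satisfies (\ref{eq:fluid1}). Dividing (\ref{eq:almostopt}) by $m$, integrating, and passing to the limit gives
\[
\int_0^Tu^\infty\cdot BQ^\infty\,dt\ \ge\ \int_0^TV(BQ^\infty)\,dt\,.
\]
The reverse inequality holds pointwise, and so (\ref{eq:fluid2}) holds. We have found a fluid model solution with $|Q^\infty(0)|=1$ and $|Q^\infty(T)|\ge2/3$, contrary to the hypothesis. This proves the claim.

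On every path with $|Q(0)|=m$, (\ref{eq:decomp}) gives $|Q(Tm)|\le(1+CT)m+Z_m^*$. So, for large $m=|x|$,
\[
\bE_x|Q(Tm)|\le\tfrac23m+(1+CT)\,m\,\bP_x(Z_m^*>\gamma m)+\bE_xZ_m^*=\tfrac23m+o(m)\,.
\]
Hence there is an $r$ such that $\bE_x\big|Q(T|x|)\big|\le\frac34|x|$ whenever $|x|>r$.

Set $t_0=0$ and $t_{k+1}=t_k+T|Q(t_k)|$. Until the first $k$ with $|Q(t_k)|\le r$, the sequence $|Q(t_k)|+t_k/(4T)$ is a nonnegative supermartingale. The mean time to reach the finite set $\{x:|x|\le r\}$ from $x$ is therefore at most $4T|x|$. Since $\bE_x|Q(1)|<\infty$, the mean return time to this set is finite from every state.
\end{proof}

\end{document}
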